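# Intracavity-squeezed optomechanical cooling below the square-root limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intracavity squeezing cools a mechanical resonator through an arbitrarily lossy cavity, but leaves about $2r+\sqrt r$ phonons, where $r=n_{\rm th}/Q_m$. We show that no stationary linear network of such cavities improves the square-root term for one mechanical mode. A second, equally hot mechanical mode lowers the limit to $\frac32r^{2/3}$ for small $r$, independently of the cavity linewidth. For a standing-wave target the constant $3/2$ is optimal, however many optical and identical mechanical modes are added. For a circularly polarized mode of a degenerate pair we reach $\frac12[(1+r^{2/3})^{3/2}-1]$, which relaxes the ground-state condition from $Q_m/n_{\rm th}\gtrsim4$ to $Q_m/n_{\rm th}\gtrsim0.89$.

## 1. Introduction

Most quantum experiments with massive resonators begin by removing their thermal motion [1]. Sideband cooling does so when the cavity linewidth $\kappa$ is below the mechanical frequency $\omega_m$ [2,3]. Its best performance is set by $r=n_{\rm th}/Q_m$, the ambient phonon number divided by the mechanical quality factor. Jacobs et al. [4] found the minimum occupancy $1.67\,r^{2/3}$, which requires the very narrow linewidth $\kappa\approx1.45\,r^{1/3}\omega_m$.

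Low-frequency resonators, however, usually have $\kappa\gg\omega_m$. Their Stokes heating can be cancelled by injected squeezing [5], by intracavity squeezing [6–8], or by both [9]. For intracavity squeezing, Gan et al. [6] obtained the linewidth-independent limit $2r+\sqrt r$ and the ground-state condition $Q_m/n_{\rm th}\gtrsim4$. Optimal feedback with ideal phase readout also gives $\sqrt r$ at leading order [10]. Auxiliary mechanical modes have been used for sympathetic cooling [11,12] and to overcome the usual backaction limit [13,14]. Two resonators sharing a parametric cavity have been studied with the aim of cooling both (see [15] and references therein). To our knowledge, none of these works obtains a linewidth-independent limit of lower order than $\sqrt r$.

Here we cool the target through a partner with the same frequency, quality factor and temperature. The partner filters the off-resonant backaction that survives the Stokes cancellation. The limit becomes $\frac32r^{2/3}$, which is below even the optimized resolved-sideband value, and we prove a matching lower bound. We also find the exact bad-cavity optimum without a partner, and a lower occupancy for circular motion. As in [6], all the optical loss may be intrinsic.

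## 2. The Model

We set $\hbar=\omega_m=1$. There are $M$ mechanical modes $b_l=(x_l+ip_l)/\sqrt2$ and $N$ optical modes with quadratures $R=(X_1,Y_1,\dots,X_N,Y_N)^T$, where $[R_l,R_m]=i\Omega_{lm}$. The linearized Hamiltonian is

$$H=\tfrac12p^Tp+\tfrac12x^TKx+R^TCx+\tfrac12R^TH_oR .\tag{1}$$

All matrices are real and constant, and $K$ and $H_o$ are symmetric. The matrix $K-1$ describes added springs, and $C$ the optomechanical couplings. The matrix $H_o$ contains arbitrary detunings, tunnelings and parametric pumps.

Each optical mode decays into its own vacuum bath at a total rate of at least $\kappa$. These rates, one per quadrature pair, form the diagonal matrix $\Lambda$. Each mechanical mode has the thermal bath of [6], with damping $1/Q_m$. We work in the limit $Q_m,n_{\rm th}\to\infty$ at fixed $r$. For a fixed stable system the corrections are $O(1/Q_m)$. The Langevin equations are

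$$\begin{aligned}\dot x&=p+\sqrt r\,\xi_x,\qquad \dot p=-Kx-C^TR+\sqrt r\,\xi_p,\\ \dot R&=(\Omega H_o-\Lambda/2)R+\Omega Cx+\Lambda^{1/2}R_{\rm in}.\end{aligned}\tag{2}$$

The components of $\xi$ and $R_{\rm in}$ are white noises of symmetrized intensity $1$ and $1/2$, respectively. We call a stable system of this form a *network*. No rotating-wave approximation is made for the couplings.

The target is mode 1, and $n_f=\langle b_1^\dagger b_1\rangle$ counts phonons at its bare frequency, as in [6]. Any standing-wave mode, meaning a real combination of the $b_l$, can be relabeled as mode 1. Our lower bounds also cover white single-mode squeezed or thermal inputs. A change of optical quadratures turns these into vacuum plus added noise [7].

Let $\chi_l(t)$ be the response of $x_1$ to a unit kick of $p_l$. Let $e^{-it}\phi(t)/\sqrt2\in\mathbb C^N$ be its response to the input annihilation operators. Writing $\|f\|^2=\int_0^\infty|f|^2dt$, we have exactly (Sec. I of the Supplementary Material)

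$$n_f=\frac r2\,T+\frac14\|\dot\phi\|^2,\qquad T=\|\chi\|^2+2\|\dot\chi\|^2+\|\ddot\chi\|^2 .\tag{3}$$

The first term is thermal, and the second is the full quantum backaction.

## 3. Weak coupling regime

We first consider cooling rates $\Gamma\ll1$, where Eq. (3) suggests a simple picture. The envelope $\phi$ starts at zero, has norm close to one and lasts a time $1/\Gamma$. In direct cooling it rises within about one mechanical period. Then $n_f\sim r/\Gamma+\Gamma$, whose minimum is of order $\sqrt r$. A resonant partner stretches the rise over a time $1/\Gamma$, so that $n_f\sim r/\Gamma+\Gamma^2$.

One optical mode is enough to realize this:

$$\begin{aligned}H={}&\tfrac12(p_1^2+p_2^2+x_1^2+kx_2^2)+jx_1x_2+gXx_2+hYx_1\\&+\tfrac12(\delta X^2+\nu Y^2)-\tfrac12(\kappa/2-\eta)(XY+YX).\end{aligned}\tag{4}$$

The second line is $-\Delta a^\dagger a+\mathcal Ea^{\dagger2}+\mathcal E^*a^2$, with

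$$\delta=-\Delta+2\,{\rm Re}\,\mathcal E,\qquad \nu=-\Delta-2\,{\rm Re}\,\mathcal E,\qquad \eta=\kappa/2+2\,{\rm Im}\,\mathcal E .$$

The pump condition of [6,7] is $\nu=1$, $\eta=0$. For a parameter $\lambda>0$ we choose

$$\nu=1,\quad\delta=1+\lambda\kappa,\quad g^2=(1+\lambda^2)\kappa\Gamma,\quad k=1+\lambda\Gamma,\tag{5}$$

$$\Gamma=4r^{1/3},\quad j=2\sqrt2\,r^{1/3},\quad h=\frac{jg}{2\kappa},\quad\eta=\frac\Gamma2 .\tag{6}$$

Here $\Gamma$ is the optical damping of the partner. The small coupling $h$ and the pump offset $\eta$ cancel the counter-rotating noise transmitted by the partner, up to a remainder proportional to $\lambda$. For fixed $\lambda$ and small $r$ the system is stable, and (Sec. II)

$$n_f=\left[\tfrac32(1+\lambda^2)+o(1)\right]r^{2/3}\qquad(r\to0),\tag{7}$$

uniformly for $\kappa\ge1$.

No larger network improves on the limit $\lambda\to0$. Let $n_f^{\min}$ be the infimum over all $M$, $N$ and all networks with optical linewidths at least $\kappa$. Equation (7) and the lower bound of Sec. III give our main result,

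$$\boxed{\,n_f^{\min}=\left[\frac32+o(1)\right]\left(\frac{n_{\rm th}}{Q_m}\right)^{2/3}}\tag{8}$$

as $n_{\rm th}/Q_m\to0$, uniformly for $\kappa\ge\omega_m$.

## 4. General results

The new exponent needs no change to the pump condition of [6]. Take Eq. (5) with $\lambda=1$ and $h=\eta=0$, so that the light acts only on the partner. For arbitrary $j,\Gamma,\kappa>0$ we obtain (Sec. IV)

$$\begin{aligned}n_f={}&\frac\Theta8+r\left(\frac\Gamma{j^2}+\frac2\Gamma-\frac12\right)\\&+\frac r{8\Gamma}\left[j^2\left(3-\frac2\kappa+\frac{7+\Gamma}{\kappa^2}\right)+(1+j^2)\left(1+\frac1\kappa\right)^2\Theta\right],\\ \Theta={}&j^2\Big/\left(1-\Gamma\frac{\kappa-1}{\kappa+1}-j^2\right).\end{aligned}\tag{9}$$

The system is stable when the denominator of $\Theta$ is positive. For small $r$ and $\kappa\ge1$, the choice $\Gamma=\sqrt2\,j$, $j^3=8\sqrt2\,r$ gives $n_f\simeq1.89\,r^{2/3}$.

The partner cannot be replaced by more optics. For $M=1$, the infimum over all optical networks tends, as $\kappa\to\infty$, to (Sec. V)

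$$n_{f,1}^{\min}=\min_{\sigma>1}\left[\frac{\sigma-1}2+\frac{r\sigma^2}{\sigma^2-1}\right]=\sqrt r+\frac34r+O(r^{3/2}).\tag{10}$$

One squeezed cavity and a static spring reach this value. The leading term found in [6] is therefore optimal for a single mode. The exact ground-state condition for such a mode is $Q_m/n_{\rm th}>2.34\ldots$

A degenerate pair with $K=1$, as in an axially symmetric resonator, also has the circular normal modes $b_\pm=(b_1\pm ib_2)/\sqrt2$. Equation (8) does not apply to them, because forces act directly on both of their quadratures. With four optical modes and any sufficiently large $\kappa$, the occupancy of $b_+$ can be brought arbitrarily close to (Sec. VI)

$$n_{f,+}=\frac{(1+r^{2/3})^{3/2}-1}2 .\tag{11}$$

This holds for every $r$ and behaves as $\frac34r^{2/3}$ for small $r$. It is below one when $Q_m/n_{\rm th}>(3^{2/3}-1)^{-3/2}\approx0.89$. The price is that $b_-$ stays hot. We do not claim that Eq. (11) is optimal.

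For comparison, the closed formulas take the following values as $\kappa\to\infty$. For Eq. (9) we use $(j,\Gamma)=(0.35,0.35)$, $(0.2,0.25)$ and $(0.1,0.14)$ in the three columns.

| Scheme | $r=10^{-2}$ | $r=10^{-3}$ | $r=10^{-4}$ |
|---|---|---|---|
| $2r+\sqrt r$, Ref. [6] | 0.120 | 0.0336 | 0.0102 |
| Best single mode, Eq. (10) | 0.108 | 0.0324 | 0.0101 |
| Partner with unchanged pump, Eq. (9) | 0.112 | 0.0209 | 0.0043 |
| Circular mode, Eq. (11) | 0.035 | 0.0075 | 0.0016 |

## 5. Conclusion

One equally hot partner lowers the linewidth-independent cooling limit from $\sqrt{n_{\rm th}/Q_m}$ to $\frac32(n_{\rm th}/Q_m)^{2/3}$. This is the best leading term for a standing-wave mode in the model (2). A circular mode can be cooled below one phonon even when $Q_m$ is slightly smaller than $n_{\rm th}$. The schemes assume noiseless pumps and springs. The lower bounds do not cover modulated couplings, shared optical baths or auxiliary modes of higher coherence.

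---

# Supplementary Material

Section I derives an identity obeyed by every network. Sections II and III prove the two halves of Eq. (8). Sections IV, V and VI derive Eqs. (9), (10) and (11). A hat denotes the Laplace transform, $e=(1,0,\dots,0)^T$, and $\epsilon=r^{1/3}$.

## I. Response functions

Write the noiseless solution of Eq. (2) as $x_1(t)=\dot\chi^Tx(0)+\chi^Tp(0)+\zeta^TR(0)$. The coefficients obey the transposed equations

$$\ddot\chi=-K\chi-C^T\Omega\zeta,\qquad\dot\zeta=-C\chi-H_o\Omega\zeta-\Lambda\zeta/2,$$

with $\chi(0)=0$, $\dot\chi(0)=e$ and $\zeta(0)=0$. Hence $\ddot\chi(0)=0$ and $\dot\zeta(0)=0$. With $u=\Lambda^{1/2}\zeta$, the steady state is

$$x_1(0)=\int_0^\infty\left[\sqrt r\,\dot\chi^T\xi_x(-t)+\sqrt r\,\chi^T\xi_p(-t)+u^TR_{\rm in}(-t)\right]dt .$$

The kernels of $p_1$ are the time derivatives of these. Therefore

$$2n_f+1=rT+\tfrac12(\|u\|^2+\|\dot u\|^2).\tag{S1}$$

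Now apply $\partial_t+\partial_{t'}$ to $\zeta(t)^T\Omega\zeta(t')$. The symmetric matrices $H_o$ and $K$ drop out, leaving

$$u(t)^T\Omega u(t')+(\partial_t+\partial_{t'})\,u(t)^T\Lambda^{-1}\Omega u(t')=\chi(t)^T\ddot\chi(t')-\ddot\chi(t)^T\chi(t').\tag{S2}$$

Integration along a line of constant $t'-t$ gives the Kubo relation

$$\chi_1(t)=\int_0^\infty u(t')^T\Omega\,u(t'+t)\,dt' .\tag{S3}$$

Let $U=u_X-iu_Y=e^{-it}\phi$, so that $u(t)^T\Omega u(t')=-{\rm Im}\,U(t)^\dagger U(t')$. The derivative of Eq. (S3) at $t=0$ reads

$$1=-{\rm Im}\!\int U^\dagger\dot U\,dt=\|\phi\|^2-{\rm Im}\!\int\phi^\dagger\dot\phi\,dt .\tag{S4}$$

Thus $\|\dot\phi\|^2=\|\dot U+iU\|^2=\|u\|^2+\|\dot u\|^2-2$. Substituting this in Eq. (S1) gives Eq. (3).

## II. Weak coupling regime

Put $d=(s+\kappa-\eta)(s+\eta)+\delta$. For Eq. (4) with $\nu=1$, eliminating $X$ and $Y$ gives the characteristic polynomial $D$ and the responses:

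$$\begin{aligned}D={}&d\,[(s^2+1)(s^2+k)-j^2]-g^2(s^2+1)\\&-h^2\delta(s^2+k)+jgh(\kappa-2\eta)+g^2h^2,\\ D\hat\chi_1={}&(s^2+k)d-g^2,\qquad D\hat\chi_2=-jd+gh(s+\kappa-\eta),\\ D\hat U={}&\sqrt\kappa\,\big\{jg(s-i+\eta)-hg^2+h(s^2+k)[\delta+i(s+\kappa-\eta)]\big\}.\end{aligned}\tag{S5}$$

Insert Eqs. (5) and (6). The constants below may depend on $\lambda$, but not on $\kappa\ge1$.

**Stability.** We have $d/\kappa=s^2/\kappa+s+\lambda'$, where $\lambda'=\lambda+1/\kappa+O(\epsilon)>0$. For ${\rm Re}\,s\ge0$, $s\ne0$, the real part of $d/(\kappa s)$ is at least 1, so $|d/\kappa|\ge|s|$. Using the triangle inequality at small and large $|s|$, we get

$$|d/\kappa|\ge c(1+|s|)(1+|s|/\kappa)$$

for some $c>0$. In the closed right half-plane it follows that

$$D/d=(s^2+1)^2+O(\epsilon|s^2+1|+\epsilon^2).$$

The first term dominates once $|s^2+1|$ exceeds a large multiple of $\epsilon$. In the remaining regions $s=\pm i+\epsilon z$ with $z$ bounded. There $d/\kappa=\lambda\pm i+O(\epsilon)$, and

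$$D/d=-4\epsilon^2[q(z)+O(\epsilon)],\qquad q(z)=z^2+2z+2 .$$

The zeros of $q$ are $-1\pm i$. Hence, for small $\epsilon$, $|D/d|\ge c'(|s^2+1|+\epsilon)^2$ throughout ${\rm Re}\,s\ge0$. This proves stability.

**Occupancy.** The same bounds show that $\hat\chi$, $s^2\hat\chi-e$ and $\epsilon^{-3/2}(s+i)\hat U$ are all $O[1/(|s^2+1|+\epsilon)]$. By dominated convergence, the leading parts of the Parseval integrals for Eq. (3) come from $s=\pm i+\epsilon z$.

To leading order, the braces in Eq. (S5) equal $-2ijg$ near $-i$, and $i\lambda jg\epsilon(z+2)$ near $+i$. Consequently

$$2\epsilon\hat\chi\to\frac{(\mp i(z+2),\ \sqrt2)}{q},\qquad\frac{|(s+i)\hat U|^2}{\epsilon}\to\begin{cases}8|z/q|^2&\text{near }-i,\\8\lambda^2|(z+2)/q|^2&\text{near }+i.\end{cases}$$

We use $\int|q(i\omega)|^{-2}d\omega/2\pi=1/8$ and $\int\omega^2|q(i\omega)|^{-2}d\omega/2\pi=1/4$. They give $\epsilon T\to2$ and $\|\dot\phi\|^2/\epsilon^2\to2+6\lambda^2$. This proves Eq. (7).

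## III. Lower bound for arbitrary networks

It suffices to treat networks with $\kappa\ge1$ and $n_f\le2\epsilon^2$. Equations (3) and (S4) then give

$$T=O(1/\epsilon),\qquad W:=\|\dot\phi\|/\epsilon=O(1),\qquad\|\phi\|^2=1+O(\epsilon).$$

No constant in this section depends on $M$, $N$ or the network. For fixed $z$ with ${\rm Re}\,z>0$, define

$$v(z)=-2i\epsilon\,\hat\chi(\epsilon z-i),\qquad w(z)=zv(z)-e,\qquad\Phi(z)=\sqrt\epsilon\,\hat\phi(\epsilon z).$$

All three are $O(1)$ by the Cauchy–Schwarz inequality. Since $\phi(0)=0$, we also have $|\hat\phi(s)|\le\epsilon W/(|s|\sqrt{2\,{\rm Re}\,s})$. In particular,

$$\hat\phi(\epsilon z+2i)=O(\sqrt\epsilon),\qquad|L\Phi(L)|\le W/\sqrt{2L}\quad(L>0).\tag{S6}$$

**Reciprocity and dissipation.** The double Laplace transform of Eq. (S2) is

$$\hat u(s)^T[1+(s+s')\Lambda^{-1}]\Omega\hat u(s')=(s'^2-s^2)\hat\chi(s)^T\hat\chi(s')+e^T[\hat\chi(s')-\hat\chi(s)].$$

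Take $s'=\epsilon z'-i$, and use $u^T\Omega u'=\frac i2(\bar U^TU'-U^T\bar U')$.

For $s=\epsilon z-i$, each term on the left is a product of factors $O(\epsilon^{-1/2})$ and $O(\epsilon^{1/2})$, by Eq. (S6). For $s=\epsilon\bar z+i$, the left side is $\frac i{2\epsilon}\Phi(z)^\dagger\Phi(z')+O(1)$. Expanding the right side in the two cases gives

$$v(z)^Tw(z')-w(z)^Tv(z')=O(\epsilon),\tag{S7}$$

$$v(z)^\dagger w(z')+w(z)^\dagger v(z')=-\Phi(z)^\dagger\Phi(z')+O(\epsilon).\tag{S8}$$

**Effective coupling of the target.** Let $c(t)=\int_0^\infty\phi(t')^\dagger\phi(t'+t)\,dt'$. For fixed $L\ge1$, Eq. (S3) gives

$$e^Tv(L)=\epsilon\int_0^\infty \exp(-\epsilon Lt)\,[c(t)-\exp(2it)\,\bar c(t)]\,dt .$$

The oscillating term is $O(\epsilon)$ after an integration by parts, because $c=O(1)$ and $\dot c=O(\epsilon)$. Extending $\phi$ by zero to negative times, we have

$${\rm Re}\,c(t)=\|\phi\|^2-\tfrac12\int_{-\infty}^\infty|\phi(t'+t)-\phi(t')|^2dt'\ge\|\phi\|^2-\tfrac12\epsilon^2W^2t^2 .$$

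Hence ${\rm Re}\,e^Tw(L)\ge-W^2/L^2+O(\epsilon)$. On the other hand, Eq. (S8) at $z=z'=L$ gives $|w(L)|^2+{\rm Re}\,e^Tw(L)\le O(\epsilon)$. Together these imply $|Lw(L)|^2\le W^2+O(\epsilon)$.

Define the real vector $\mathbf j=-{\rm Im}[Lw(L)]$. Set $z=L$ in Eqs. (S7) and (S8), multiply them by $L$, and average. Using $Lv(L)=e+w(L)$ and Eq. (S6), we find

$$e^Tw(z')=-i\,\mathbf j^Tv(z')+O(L^{-1/2})+o(1),\qquad|\mathbf j|^2\le W^2+o(1).\tag{S9}$$

Here $o(1)$ refers to $\epsilon\to0$ at fixed $L$.

**Thermal term.** Define vectors $\mathbf a,\mathbf b,\mathbf c$ by

$$v(1\pm i)=\mathbf b+(1\mp i)\mathbf a,\qquad\mathbf c=2\mathbf a+2\mathbf b-e .$$

Let $y=\dot\chi-i\chi$, so that $T=\|y\|^2+\|\dot y\|^2$. As functions of $\tau=\epsilon t$, both $\exp(it)y$ and $i\exp(it)\dot y$ have Laplace transform $v(z)+O(\epsilon)$. Up to $O(\epsilon)$, their integrals against $\exp(-\tau)\sin\tau$ and $\exp(-\tau)(\cos\tau-\sin\tau)$ are therefore $\mathbf a$ and $\mathbf b$.

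These two test functions are orthogonal, with squared norms $1/8$ and $1/4$. Bessel's inequality and Eqs. (3) and (S9) give

$$n_f/\epsilon^2\ge8|\mathbf a|^2+4|\mathbf b|^2+\tfrac14|\mathbf j|^2-o(1).\tag{S10}$$

**The constant.** We have $w(1\pm i)=\mathbf c-(1\mp i)\mathbf b$. The pairs $(\mathbf a,-\mathbf b)$ and $(\mathbf b,\mathbf c)$ are thus linear combinations of the pairs $(v,w)$ at $z=1\pm i$. Up to errors $O(L^{-1/2})+o(1)$, Eqs. (S7)–(S9) imply

$$\begin{aligned}E_1&:={\rm Re}(\mathbf a^T\mathbf c+\mathbf b^T\mathbf b)=0,&E_2&:={\rm Re}\,\mathbf b^\dagger\mathbf c\le0,\\E_3&:={\rm Re}(e^T\mathbf b-i\mathbf j^T\mathbf a)=0,&E_4&:={\rm Re}(e^T\mathbf c+i\mathbf j^T\mathbf b)=0 .\end{aligned}$$

Let subscripts $R$ and $I$ denote real and imaginary parts. Direct expansion gives the identity

$$\begin{aligned}&8|\mathbf a|^2+4|\mathbf b|^2+\tfrac14|\mathbf j|^2-4E_1+4E_2+4E_3-2E_4\\&\qquad=\tfrac32+8\left|\mathbf b_R-\tfrac14e\right|^2+12|\mathbf b_I|^2+\left|\tfrac12\mathbf j+4\mathbf a_I+2\mathbf b_I\right|^2 .\end{aligned}$$

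With Eq. (S10), this yields $n_f/\epsilon^2\ge\frac32-O(L^{-1/2})-o(1)$. Letting $\epsilon\to0$ and then $L\to\infty$ proves the lower bound in Eq. (8).

## IV. General cooling limit with a partner

For $\nu=1$ and $h=\eta=0$, the variables $(x_1,x_2,X)$ form a chain of unit masses. The last mass has friction $\kappa$, and the stiffness matrix is

$$\mathcal K=\begin{pmatrix}1&j&0\\j&1+\Gamma&g\\0&g&1+\kappa\end{pmatrix},\qquad g^2=2\kappa\Gamma .$$

Taking Schur complements shows that $\mathcal K>0$ exactly when the denominator of $\Theta$ is positive, and that $(\mathcal K^{-1})_{11}=1+\Theta$. The chain is then stable, since its energy is nonincreasing and every normal mode moves the last mass.

To evaluate the frequency integrals, drive the last mass with classical white noise of intensity $2\kappa$. The stationary state is the Gibbs state at unit temperature, and $x_1$ has spectrum $2\kappa j^2g^2/|D|^2$. For $m\le5$, the $m$th derivative of $x_1$ contains neither friction nor noise, so its variance is $(\mathcal K^{m-1})_{11}$. For any polynomial $f$ of degree at most 5, therefore,

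$$\int\frac{d\omega}{2\pi}\frac{f(\omega^2)}{|D(i\omega)|^2}=\frac{[\mathcal K^{-1}f(\mathcal K)]_{11}}{2\kappa j^2g^2}.$$

Apply this to $\hat u=\sqrt\kappa\,jg\,(s,1)/D$ and to $\hat\chi$ from Eq. (S5). The results are

$$\begin{aligned}\tfrac12(\|u\|^2+\|\dot u\|^2)&=1+\Theta/4,\\4\Gamma\|\dot\chi_1\|^2&=2\Gamma^2/j^2+2-\Gamma+j^2/\kappa^2,\\4\Gamma\|\chi_2\|^2&=2+(1+1/\kappa)^2\Theta,\\4\Gamma\|\dot\chi_2\|^2&=2+j^2/\kappa^2,\\4\Gamma\|\ddot\chi_2\|^2&=2+j^2[1-2/\kappa+(1+\Gamma)/\kappa^2].\end{aligned}$$

Since $\ddot\chi_1+\chi_1=-j\chi_2$, mode 1 contributes $4\|\dot\chi_1\|^2+j^2\|\chi_2\|^2$ to $T$. Substitution in Eq. (S1) gives Eq. (9).

## V. Cooling limit of a single mechanical mode

Let $M=1$, and define $\psi=\chi+\dot\chi$, $\rho=u+\dot u$ and $\sigma=\frac12\|\rho\|^2$. Then $\psi(0)=\dot\psi(0)=1$ and $\rho(0)=0$. Equation (S1) becomes

$$2n_f+1=rT+\sigma,\qquad T=\|\psi\|^2+\|\dot\psi\|^2+1 .$$

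**Lower bound.** Fix $r$, and take networks with $\kappa\to\infty$ and bounded $n_f$. With $\tilde\rho=\rho+2\Lambda^{-1}\dot\rho$, applying $(1+\partial_t)(1+\partial_{t'})$ to Eq. (S2) gives

$$\tfrac12[\tilde\rho(t)^T\Omega\rho(t')+\rho(t)^T\Omega\tilde\rho(t')]=\psi(t)\ddot\psi(t')-\ddot\psi(t)\psi(t').$$

Apply the causal filter $F=(1+2s/\kappa)^{-1}$ in both times. Call the antisymmetric bilinear form with the resulting kernel $\mathcal B$. Every linewidth is at least $\kappa$, so $\|F\rho\|$ and $\|F\tilde\rho\|$ are at most $\|\rho\|$. By Bessel's inequality, $|\mathcal B|\le\sigma$ on every orthonormal pair of real test functions. Antisymmetry extends this to

$$|\mathcal B(f_1,f_2)|\le\sigma\sqrt{\|f_1\|^2\|f_2\|^2-\langle f_1,f_2\rangle^2}.\tag{S11}$$

Choose $\theta=F\psi+(1-2/\kappa)\exp(-\kappa t/2)$. Then

$$\dot\theta=F\dot\psi+\exp(-\kappa t/2),\quad\ddot\theta=F\ddot\psi,\quad\theta(0)=1-2/\kappa,\quad\dot\theta(0)=1 .$$

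The exponential has norm $\kappa^{-1/2}$. Hence $m:=\|\theta\|^2+\|\dot\theta\|^2\le T-1+o(1)$, and integration by parts gives

$$\mathcal B(\theta,\dot\theta)=\langle F\psi,\theta\rangle\langle\ddot\theta,\dot\theta\rangle-\langle\ddot\theta,\theta\rangle\langle F\psi,\dot\theta\rangle=-\frac{m+1}2+o(1).$$

For this pair, the radicand in Eq. (S11) is at most $(m^2-1)/4+o(1)$. Every limit point of $(m,\sigma,T)$ thus obeys $m+1\le\sigma\sqrt{m^2-1}$. It follows that $\sigma>1$ and $T\ge m+1\ge2\sigma^2/(\sigma^2-1)$. This is the lower bound in Eq. (10).

**Attainment.** Given $\sigma>1$, couple the oscillator through $gXx$ to the cavity of Eq. (4), with

$$K=2\sigma^2-1,\quad\nu=\sigma,\quad\delta=\kappa\sigma,\quad\eta=0,\quad g^2=2\kappa\sigma(\sigma^2-1).$$

As $\kappa\to\infty$, one pole tends to $-\infty$. The others tend to the zeros of $(s+1)q_\sigma$, where $q_\sigma=s^2+(\sigma^2-1)s+\sigma^2$, so the system is stable. The same pattern of poles occurs in the optimal feedback controller of [10].

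The transforms entering Eq. (S1) are uniformly $O[1/(1+|\omega|)]$ on the imaginary axis, so their norms converge. In the limit,

$$\hat\psi=\frac{s+\sigma^2}{q_\sigma},\qquad\hat{\dot\psi}=\frac{s-\sigma^2}{q_\sigma},\qquad\hat\rho=-\sqrt{2\sigma(\sigma^2-1)}\,\frac{(s,\sigma)}{q_\sigma}.$$

Both $s/q_\sigma$ and $\sigma/q_\sigma$ have squared norm $1/[2(\sigma^2-1)]$, and they are orthogonal. Thus $\frac12\|\rho\|^2=\sigma$ and $T=2\sigma^2/(\sigma^2-1)$, as required.

## VI. Cooling of a circular mode

We use commuting amplified quadratures as a classical filter. This way of embedding classical dynamics in a quantum system is known [16,17].

Let $Z=x_1+ix_2$ and $\Pi=p_1+ip_2$, so that $b_+=(Z+i\Pi)/2$. For four optical modes of linewidth $\kappa$, put $Q=(X_1+iX_2,\,X_3+iX_4)^T$, and define $P$ likewise from the $Y_l$. With symmetric ordering, take

$$H=\tfrac12(|\Pi|^2+|Z|^2)+{\rm Re}\left[P^\dagger(A+\kappa/2)Q+\sqrt\kappa\,P^\dagger BZ+\bar ZSQ/\sqrt\kappa\right],$$

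$$A=\begin{pmatrix}-c_1&-c_0/\ell\\\ell&0\end{pmatrix},\qquad B=\begin{pmatrix}\beta\\0\end{pmatrix},\qquad S=\frac{(a_1,\ a_0/\ell)}\beta .$$

Here $\beta,\ell>0$ and $a_0,a_1,c_0,c_1$ are complex. This Hamiltonian has the form (1) with $K=1$. Eliminating the light gives the force

$$-S(s-A)^{-1}(BZ+Q_{\rm in})-B^\dagger(s+\kappa+A^\dagger)^{-1}(\kappa P_{\rm in}-S^\dagger Z).$$

Let $\kappa\to\infty$ and then $\ell\to\infty$. The force tends to

$$-\Sigma(s)\,(Z+Q_{{\rm in},1}/\beta)-\beta P_{{\rm in},1},\qquad\Sigma=\frac{a_1s+a_0}{s^2+c_1s+c_0}.$$

Two poles go to $-\infty$. The other four tend to the zeros of $(s^2+1)(s^2+c_1s+c_0)+a_1s+a_0$. By polynomial division, this can be any monic quartic. If it is stable, the covariances converge by domination, as in Sec. V.

Define $\hat y=(s-i)/(s^2+1+\Sigma)$, so that $y(0)=1$ and $\dot y(0)=-i$. The mode $b_+$ responds to forces with kernel $iy/2$, and to displacement noise with kernel $i\dot y/2$. Also, $\Sigma\hat y$ is the transform of $-(\ddot y+y)$. Adding the noise contributions gives

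$$2n_++1=r(\|y\|^2+\|\dot y\|^2)+\tfrac12\left(\beta^2\|y\|^2+\beta^{-2}\|\ddot y+y\|^2\right).\tag{S12}$$

For $m>1$, set $a=2m/(m^2-1)$ and $q_m=s^2+as+1+a/m$. Choose the stable quartic $q_m(s)(s-i+\mu)(s+1/\mu)$, with $\mu>0$. Dividing it by $s^2+1$ gives

$$\hat y=\frac{s-i}{(s-i+\mu)\,q_m(s)}\left[s+a-i+\mu+\frac{a(1/m+\mu-i)}{s+1/\mu}\right].$$

The residues at $i-\mu$ and $-1/\mu$ are $O(\mu)$ and $O(\mu^2)$. These poles therefore contribute nothing to the norms of $y$, $\dot y$ and $\ddot y$ as $\mu\to0$. The pole at $i-\mu$ belongs to $b_-$, which is left almost undamped.

In the limit, $\ddot y+y=-a(\dot y+y/m)$. Taking real inner products with $y$ and $\dot y$ gives $\|y\|^2=\|\dot y\|^2=m/2$, and then $\|\ddot y+y\|^2=a$. With $\beta^2=2/\sqrt{m^2-1}$, Eq. (S12) becomes

$$2n_++1=rm+\frac m{\sqrt{m^2-1}} .$$

Its minimum, at $m^2=1+r^{-2/3}$, is $(1+r^{2/3})^{3/2}$. This proves Eq. (11).

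## References

1. M. Aspelmeyer, T. J. Kippenberg and F. Marquardt, Rev. Mod. Phys. **86**, 1391 (2014).
2. I. Wilson-Rae, N. Nooshi, W. Zwerger and T. J. Kippenberg, Phys. Rev. Lett. **99**, 093901 (2007).
3. F. Marquardt, J. P. Chen, A. A. Clerk and S. M. Girvin, Phys. Rev. Lett. **99**, 093902 (2007).
4. K. Jacobs, H. I. Nurdin, F. W. Strauch and M. James, Phys. Rev. A **91**, 043812 (2015); arXiv:1407.4883.
5. J. B. Clark, F. Lecocq, R. W. Simmonds, J. Aumentado and J. D. Teufel, Nature **541**, 191 (2017).
6. J.-H. Gan, Y.-C. Liu, C. Lu, X. Wang, M. K. Tey and L. You, Laser Photonics Rev. **13**, 1900120 (2019); arXiv:1910.05244.
7. H.-K. Lau and A. A. Clerk, Phys. Rev. Lett. **124**, 103602 (2020); arXiv:1904.12984.
8. M. Asjad, N. Etehadi Abari, S. Zippilli and D. Vitali, Opt. Express **27**, 32427 (2019); arXiv:1906.00837.
9. S. S. Zheng et al., arXiv:2403.01179.
10. S. Danilishin et al., arXiv:0809.2024.
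11. X. Xu, T. Purdy and J. M. Taylor, Phys. Rev. Lett. **118**, 223602 (2017); arXiv:1608.05717.
12. D.-G. Lai, F. Zou, B. P. Hou, Y.-F. Xiao and J.-Q. Liao, Phys. Rev. A **98**, 023860 (2018); arXiv:1804.04026.
13. T. Ojanen and K. Børkje, Phys. Rev. A **90**, 013824 (2014).
14. M. H. Jansen, R. Burgwal and E. Verhagen, arXiv:2611.21110.
15. M. Darvishi and B. M. Rodríguez-Lara, arXiv:2612.04807.
16. M. Tsang and C. M. Caves, Phys. Rev. X **2**, 031016 (2012).
17. S. Wang, H. I. Nurdin, G. Zhang and M. R. James, Automatica **49**, 3090 (2013); arXiv:1307.6041.
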